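\documentclass[prd,aps,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}
\title{The minimal conditions for CP conservation in the neutrino mass matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many CP-odd invariants of the Majorana mass matrix must vanish to guarantee CP conservation. Three explicit invariants suffice for all mixing angles and all distinct nonzero masses. Four are needed if the set contains the Jarlskog invariant, if it must cover the limit of a massless neutrino, or if it must be polynomial and valid for all distinct nonzero masses. We give four polynomials which work for every mass matrix. For a $4\times4$ hermitian mass matrix the minimal number is also four.
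\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments \cite{exp} have measured the neutrino mass splittings and mixing angles, and leptonic CP violation is their next target. It is therefore useful to be able to read from a given mass matrix whether CP is conserved.

The lepton mass terms are
\begin{equation}
-{\cal L}=\bar e_LM_ee_R+\tfrac12\bar\nu_LM\nu_L^c+h.c.,\qquad M=M^T .
\end{equation}
We set
\begin{equation}
L=M_eM_e^\dagger,\qquad H=MM^\dagger,\qquad G=ML^*M^\dagger .
\end{equation}
A change of weak basis is $L\to VLV^\dagger$, $M\to VMV^T$ with $V$ unitary. Writing $L=W\hat LW^\dagger$ and $M=U\hat mU^T$, with $\hat L$ diagonal and $\hat m=\diag(m_1,m_2,m_3)$, the mixing matrix is $K=W^\dagger U$. It contains one Dirac phase and two Majorana phases \cite{SV}. The charged lepton masses are fixed and distinct throughout.

CP is conserved if and only if there is a unitary $X$ with \cite{BLR}
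\begin{equation}
XMX^T=M^*,\qquad XLX^\dagger=L^* .\label{cp}
\end{equation}
In the flavor basis, where $L=\hat L$, this means that $M$ can be made real by rephasing the fields.

A \emph{CP-odd invariant} is a continuous real function of $(L,M)$ which is independent of the weak basis and changes sign under complex conjugation. It vanishes when CP is conserved. We call it \emph{polynomial} if, in the flavor basis, it is a polynomial in the entries of $M$ and $M^*$. This class contains all the usual trace and determinant invariants. A set of CP-odd invariants is \emph{complete} for a class of neutrino spectra if its vanishing implies CP conservation for each of these spectra and every $K$. Oddness is essential to the counting, since otherwise one could add squares and get a single condition.

Jora, Schechter and Shahid \cite{JSS} expressed the masses, angles and Dirac phase through the entries of $H$, solving one of their equations approximately. Their CP criterion, which amounts to $\im(H_{12}H_{23}H_{31})=0$, tests the Dirac phase only. With Majorana phases included, four invariants are known to suffice for nondegenerate masses \cite{BLR,YZ1}. A set of three was proposed in \cite{DKLT}, but Yu and Zhou \cite{YZ1} found a counterexample and asked whether the true number is three or four. Their best triple works at the measured angles when the lightest mass is below $0.142$ eV. They stated, on the basis of examples, that no triple works in general. To our knowledge neither a complete triple nor a proof of this statement has been given.

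Here we settle the question. The statement of Yu and Zhou is true for polynomial invariants, but for distinct nonzero masses it fails as soon as one square root is allowed. Section II collects exact formulas for the parameters. Section III constructs three complete invariants, and four polynomials which cover every spectrum. Section IV proves that these numbers cannot be lowered, and Section V treats four generations.

\section{Determination of parameters}

Let $T=\frac13\Tr H$ and $R^2=\frac16\Tr(H-T)^2$. The squared masses $\lambda_i=m_i^2$ are the three numbers
\begin{equation}
T+2R\cos(\phi+2\pi k/3),\quad k=0,1,2,\qquad \cos3\phi=\frac{\det(H-T)}{2R^3}.
\end{equation}
When they are distinct, the projectors $\Pi_i=\prod_{j\ne i}(H-\lambda_j)/(\lambda_i-\lambda_j)$ satisfy, in the flavor basis,
\begin{equation}
(\Pi_i)_{\alpha\beta}=K_{\alpha i}K_{\beta i}^*,\qquad(\Pi_iM)_{\alpha\beta}=m_iK_{\alpha i}K_{\beta i}.
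\end{equation}
Take $K$ in the standard form, multiplied on the right by $\diag(e^{i\rho_1},e^{i\rho_2},1)$ and on the left by unphysical phases. Substitution gives
\begin{align}
&s_{13}^2=(\Pi_3)_{ee},\qquad\tan^2\theta_{12}=\frac{(\Pi_2)_{ee}}{(\Pi_1)_{ee}},\qquad\tan^2\theta_{23}=\frac{(\Pi_3)_{\mu\mu}}{(\Pi_3)_{\tau\tau}},\nonumber\\
&\delta=\arg\Big[(\Pi_3)_{\mu e}(\Pi_2)_{e\mu}+\frac{(\Pi_2)_{ee}(\Pi_3)_{ee}(\Pi_3)_{\mu\mu}}{1-(\Pi_3)_{ee}}\Big],\qquad
2\rho_i=\arg\frac{(\Pi_iM)_{ee}}{(\Pi_3M)_{ee}}-2\delta .\label{par}
\end{align}
The square bracket equals $c_{13}^2s_{13}s_{12}c_{12}s_{23}c_{23}e^{i\delta}$. These formulas need none of the smallness assumptions of \cite{JSS}. They are a compact form of known results (see \cite{ACG,DPTZ}), and we do not claim them as new. They do not provide a global CP test, because the phases are undefined when an angle or a mass vanishes.

For such a test we pass to the basis $M=\hat m$. From now on the masses are labelled in increasing order, whatever the hierarchy. In this basis $L$ becomes $h=K^\dagger\hat LK$, and
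\begin{equation}
H=\hat m^2,\qquad G_{ij}=m_im_jh_{ij}^* .
\end{equation}
We denote
\begin{equation}
x=h_{23},\qquad y=h_{31},\qquad z=h_{12}.
\end{equation}

For $0<m_1<m_2<m_3$ the first of Eqs.~(\ref{cp}) forces $X=\diag(\eta_1,\eta_2,\eta_3)$ with $\eta_i=\pm1$. The second becomes $h_{ij}^*=\eta_i\eta_jh_{ij}$. Hence CP is conserved exactly when $x,y,z$ are all real, or one is real and two are imaginary. Define
\begin{align}
N_0&=(\im x,\im y,\im z),&N_1&=(\im x,\re y,\re z),\nonumber\\
N_2&=(\re x,\im y,\re z),&N_3&=(\re x,\re y,\im z).\label{N}
\end{align}
The CP conserving set is then the union $F$ of the four real 3-planes $F_j=\{N_j=0\}$ in $\mathbb C^3$.

If $0=m_1<m_2<m_3$, then $\eta_1$ may be any phase. In both cases
\begin{equation}
\text{CP conservation}\ \Longrightarrow\ x^2\text{ and }(yz)^2\text{ are real}.\label{nec}
\end{equation}

All small values of $(x,y,z)$ occur for the given charged lepton masses. Indeed, the variation $[\hat L,Z]$ with $Z$ antihermitian has arbitrary off-diagonal entries. By the inverse function theorem, $(x,y,z)$ are coordinates on the matrices $h$ near $\hat L$ with the spectrum of $\hat L$. Let $\Omega\subset\mathbb C^3$ be a ball around the origin on which these coordinates are valid. By uniqueness of the inverse, rephasing or conjugating $(x,y,z)\in\Omega$ rephases or conjugates $h$.

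\section{CP violation}

\subsection{Three conditions}

Assume $0<m_1<m_2<m_3$. For a real number $\sigma$, to be chosen below, consider
\begin{equation}
I_1=\im\Tr(LHG),\qquad I_2=\im\Tr(LH^2G),\qquad
I_3=\im\Tr\Big([H,L]^2\,\big[H,\,G+\tfrac{\sigma}{3}L\big]\Big).\label{I}
\end{equation}
The first two are invariants of Ref.~\cite{BLR}. Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$ and put
\begin{equation}
\alpha_k=m_im_j,\qquad t_k=\alpha_k\im h_{ij}^2,\qquad\Delta=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1).
\end{equation}
For $p=1,2$ one has $I_p=\sum_kt_k(\lambda_j^p-\lambda_i^p)$. These two linear forms vanish on $(1,1,1)$, and their $2\times2$ minors are $\pm\Delta\ne0$. Therefore
\begin{equation}
I_1=I_2=0\quad\Longleftrightarrow\quad t_1=t_2=t_3\equiv t .\label{t}
\end{equation}

The commutators in $I_3$ have zero diagonal, so only terms with three different indices contribute to the trace. Each anticyclic term is minus the conjugate of a cyclic one. This gives
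\begin{equation}
I_3=2\Delta\im\big(\sigma xyz+\alpha_1x^*yz+\alpha_2xy^*z+\alpha_3xyz^*\big).
\end{equation}
Let $w_j$ be the product of the three components of $N_j$. Then $\im(xyz)=w_1+w_2+w_3-w_0$. Conjugating $x$, $y$ or $z$ reverses the sign of $w_0$ and of $w_1$, $w_2$ or $w_3$ respectively. Hence
\begin{equation}
I_3=2\Delta\sum_{j=0}^3c_jw_j,\qquad c_0=\alpha_1+\alpha_2+\alpha_3-\sigma,\qquad c_k=\sigma+\alpha_1+\alpha_2+\alpha_3-2\alpha_k .\label{c}
\end{equation}
Since $\alpha_1$ is the largest $\alpha_k$, all four $c_j$ are positive exactly when
\begin{equation}
|\sigma-m_2m_3|<m_1(m_2+m_3).\label{sigma}
\end{equation}

Suppose that (\ref{sigma}) holds and $I_1=I_2=I_3=0$. Any two of the $N_j$ share exactly one component. So for $j\ne l$ the product $w_jw_l$ is a square times two of the three quantities $\re x\im x$, $\re y\im y$, $\re z\im z$. For example,
\begin{equation}
w_0w_1=(\im x)^2(\re y\im y)(\re z\im z).
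\end{equation}
By (\ref{t}) these three quantities have the sign of $t$. If $t\ne0$, all $w_j$ are nonzero and of one sign, which contradicts $I_3=0$.

Thus $t=0$, and each of $x,y,z$ is real or imaginary. At most one $w_j$ is then nonzero, and $I_3=0$ makes all of them vanish. If $xyz\ne0$, this excludes the patterns with one or three imaginary entries. If an entry vanishes, it may be counted as real or as imaginary, so the number of imaginary entries can again be taken even. In either case $(x,y,z)\in F$.

Condition (\ref{sigma}) is also necessary. Let $p_j\in\Omega$ be the point where $N_j=(r,r,r)$, with $r>0$ small, and the other three real coordinates vanish. It violates CP, has $t_1=t_2=t_3=0$, and has only $w_j$ nonzero. If $c_j=0$, all three invariants vanish at $p_j$. If $c_j<0$, some other $c_l$ is positive, because $c_0+c_1>0$. Consider the connected set on which $t_1=t_2=t_3$ and all six real coordinates are positive. It has $p_j$ and $p_l$ in its closure, so $I_3/\Delta$ vanishes somewhere on it. By homogeneity this CP violating zero can be scaled into $\Omega$.

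Two choices of $\sigma$ always satisfy (\ref{sigma}):
\begin{equation}
\sigma_A=\sqrt{\tfrac12\big[(\Tr H)^2-\Tr H^2\big]},\qquad
\sigma_B=\sqrt{(m_2^2-m_1^2)(m_3^2-m_1^2)} .\label{AB}
\end{equation}
For the first, $\sigma_A^2=\sum_k\alpha_k^2$ gives $\alpha_1<\sigma_A<\sum_k\alpha_k$. For the second,
\[
m_2m_3>\sigma_B>(m_2-m_1)(m_3-m_1)>m_2m_3-m_1(m_2+m_3).
\]
We have proved:

\medskip\noindent{\bf Result 1.} {\it For $0<m_1<m_2<m_3$ the set $\{I_1,I_2,I_3\}$ is complete if and only if $\sigma$ satisfies (\ref{sigma}). With $\sigma=\sigma_A$ it is complete for all distinct nonzero masses.}\medskip

The choice $\sigma_A$ requires no diagonalization. The number $\sigma_B$ depends only on the mass splittings and their ordering. If it is treated as a measured constant, Eq.~(\ref{I}) gives three polynomials which are complete for every $m_1>0$ and all mixing angles. This removes both the upper bound on $m_1$ and the restriction on the angles in \cite{YZ1}.

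\subsection{Four conditions}

We now allow any $M$, including degenerate and vanishing masses. In the flavor basis write
\begin{equation}
M=\begin{pmatrix}a_1&b_3&b_2\\b_3&a_2&b_1\\b_2&b_1&a_3\end{pmatrix}.
\end{equation}
For cyclic $(i,j,k)$ introduce the rephasing invariants
\begin{equation}
P_k=a_k^*b_k^*b_ib_j,\qquad A_k=b_k^2a_i^*a_j^*,\qquad B_k=a_ib_i^2\,(a_jb_j^2)^* .
\end{equation}
They obey
\begin{equation}
P_iP_j=|b_ib_j|^2A_k,\qquad P_jP_i^*=|b_k|^2B_k .\label{rel}
\end{equation}
With $T=\frac13\Tr H$ as before, define
\begin{align}
E_0&=\im P_1,&E_2&=\im(TA_2-B_2+TP_2),\nonumber\\
E_1&=\im(TA_1+B_1),&E_3&=\im(TA_3+B_3-TP_3).\label{E}
\end{align}
Suppose that all four vanish. We may assume $M\ne0$, so $T>0$.

First let $b_1b_2b_3\ne0$. Since $P_1$ is real, Eq.~(\ref{rel}) turns $E_2=E_3=0$ into
\begin{equation}
T\im P_2+\kappa P_1\im P_3=0,\qquad\kappa'P_1\im P_2-T\im P_3=0,
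\end{equation}
where $\kappa=T|b_1b_3|^{-2}+|b_2|^{-2}$ and $\kappa'=T|b_1b_2|^{-2}+|b_3|^{-2}$. The determinant $-T^2-\kappa\kappa'P_1^2$ is negative, so all $P_k$ are real. A rephasing makes the three $b_k$ real, and then the $a_k$ are real as well.

Next let $b_k=0$ for some $k$. All the $P$'s vanish, and so do $A_k$, $B_i$ and $B_j$. The conditions reduce to $\im A_i=\im A_j=\im B_k=0$. This form is cyclically symmetric, so we take $k=3$. There are three cases.
\begin{itemize}
\item If $b_1b_2\ne0$, make $b_1$ and $b_2$ real. The conditions say that $a_1,a_2,a_3^*$ lie on one line through the origin of $\mathbb C$. The remaining rephasing $\diag(e^{i\theta},e^{i\theta},e^{-i\theta})$ multiplies all three by $e^{2i\theta}$, so it can make them real.
\item If only $b_1$ is nonzero, make $b_1$ and $a_1$ real. Then $\im A_1=0$ puts $a_2$ and $a_3^*$ on one line, and $\diag(1,e^{i\theta},e^{-i\theta})$ makes them real. The case of $b_2$ is the same, using $A_2$.
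\item If all $b$'s vanish, $M$ is diagonal and can be made real.
\end{itemize}
We conclude:

\medskip\noindent{\bf Result 2.} {\it For every complex symmetric $3\times3$ matrix $M$, CP is conserved if and only if $E_0=E_1=E_2=E_3=0$.}\medskip

Rephasing invariants of the entries of $M$ were used in \cite{SS,FS}, with separate criteria for different patterns of zeros. The sets of four in \cite{BLR,YZ1} vanish identically for $m_1=m_2=m_3$, where CP can still be violated \cite{BRS}, so degenerate spectra were treated separately \cite{YZ2}. Equation (\ref{E}) covers all these cases at once.

\section{The number of conditions}

We use two standard facts \cite{Hatcher}: Alexander duality, and Borsuk's theorem that an odd map of a sphere to itself has odd degree. The degree of a nowhere vanishing map $f:S^2\to\mathbb R^3$ means the degree of $f/|f|$.

\subsection{A congruence}

Fix $0<m_1<m_2<m_3$, and let $f=(f_1,f_2,f_3)$ be a complete triple for this spectrum. It defines a map $\Omega\to\mathbb R^3$ which vanishes exactly on $F$.

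On a sphere $S^5\subset\Omega$ centered at the origin, the planes $F_j$ cut out four 2-spheres which meet in finitely many points. The second cohomology of their union is thus the direct sum of the four individual groups. By Alexander duality, which is compatible with inclusions, the natural map
\begin{equation}
H_2(\Omega\setminus F)\longrightarrow\bigoplus_{j=0}^3H_2(\Omega\setminus F_j)=\mathbb Z^4
\end{equation}
is an isomorphism. It sends a 2-sphere $S$ to its linking numbers $\ell_j(S)=\deg(N_j|_S)$. Hence there are integers $d_0,\dots,d_3$ such that
\begin{equation}
\deg(f|_S)=\sum_jd_j\,\ell_j(S)\label{deg}
\end{equation}
for every sphere $S$ in $\Omega\setminus F$.

Let $n$ run over the unit sphere of $\mathbb R^3$, put $\omega=e^{i\pi/4}$ and $\zeta=n_2+in_3$, and take $r>0$ small. We use three spheres:
\begin{equation}
\begin{array}{lll}
S_a:&(x,y,z)=r\,(\omega n_1,\ \omega n_2,\ \omega n_3),&\quad\ell=(1,1,1,1),\\[2pt]
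S_b:&(x,y,z)=r\,(1+in_1,\ 1+in_2,\ 1+in_3),&\quad\ell=(1,0,0,0),\\[2pt]
S_c:&(x,y,z)=r\,(\omega n_1,\ \zeta,\ \omega^*\zeta^*),&\quad\ell=(1,-1,-1,-1).
\end{array}
\end{equation}
The linking numbers follow from (\ref{N}). On $S_a$ every $N_j$ equals $rn/\sqrt2$. On $S_b$ we have $N_0=rn$, while each other $N_j$ has a constant nonzero component. On $S_c$, up to positive factors in each component,
\begin{align}
N_0&=(n_1,n_3,-n_2-n_3),&N_1&=(n_1,n_2,n_2-n_3),\nonumber\\
N_2&=(n_1,n_3,n_2-n_3),&N_3&=(n_1,n_2,-n_2-n_3),
\end{align}
with determinants $1,-1,-1,-1$. In particular all three spheres avoid $F$.

On $S_b$ the map $n\to-n$ is complex conjugation, so every CP-odd invariant is an odd function there. Two such functions have a common zero by the Borsuk--Ulam theorem, so two invariants are never complete. For the triple $f$, Borsuk's theorem shows that $d_0$ is odd.

Changing the sign of one neutrino field leaves $\hat m$ fixed and reverses two of $x,y,z$. On $S_a$ these changes are the rotations by $\pi$ about the coordinate axes. They form a group of order four. The quotient of $S_a$ by this group is again a sphere, and the projection has degree four. Since $f$ factors through the quotient,
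\begin{equation}
d_0+d_1+d_2+d_3\equiv0\pmod4 .
\end{equation}
Subtracting this from $2d_0$ we obtain
\begin{equation}
\deg(f|_{S_c})=d_0-d_1-d_2-d_3\equiv2\pmod4 .\label{key}
\end{equation}
We now show that three natural requirements each contradict (\ref{key}).

\subsection{The Jarlskog invariant}

The Jarlskog invariant \cite{J} is $\im\Tr[H,L]^3=6\Delta\im(xyz)$. On $S_c$ the product $xyz=r^3n_1|\zeta|^2$ is real. If this invariant is one of the $f_i$, then $f/|f|$ maps $S_c$ into a great circle and has degree zero. This contradicts (\ref{key}).

\subsection{A massless neutrino}

Fix the two splittings, and suppose that $f$ is complete for all $m_1$ in an interval $[0,\epsilon]$ with $\epsilon>0$. On $S_c$,
\begin{equation}
x^2=ir^2n_1^2,\qquad(yz)^2=-ir^4|\zeta|^4 ,
\end{equation}
and these are never both real. By (\ref{nec}), $f$ has no zero on $S_c$ for any $m_1\in[0,\epsilon]$. Its degree is therefore independent of $m_1$.

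At $m_1=0$ the phase of the first neutrino field is free, and changing it rotates $\zeta$. So $f|_{S_c}$ depends only on $n_1$, and its degree is zero. This contradicts (\ref{key}) at $m_1=\epsilon$.

\subsection{Polynomial invariants}

We need the following theorem of Parusi\'nski and Szafraniec (Theorem 4.3 of \cite{PS}). Let ${\cal W}$ be a real algebraic set and $g:{\cal W}\times\mathbb R^n\to\mathbb R^n$ a polynomial map, such that $0$ is an isolated zero of $g(w,\cdot)$ for every $w\in{\cal W}$. Then the local degree of $g(w,\cdot)$ at $0$ is a finite sum of signs of polynomials in $w$.

Suppose that $f$ is polynomial and complete for all distinct nonzero masses. The matrix $h$ at $(x,y,z)=(r,r,r)$ is real, so it equals $O^T\hat LO$ with $O$ real orthogonal. The map $Y\mapsto[\hat L,Y]$ sends the real symmetric matrices onto the real antisymmetric ones. We can therefore choose a real symmetric $Y(v)$, linear in $v\in\mathbb R^3$, such that the $23$, $31$, $12$ entries of $2O^T[\hat L,Y(v)]O$ are $v_1,v_2,v_3$. The matrix
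\begin{equation}
K(v)=(1+iY)(1-iY)^{-1}O
\end{equation}
is unitary, and $h=K^\dagger\hat LK$ has
\begin{equation}
(x,y,z)=(r+iv_1,\ r+iv_2,\ r+iv_3)+{\cal O}(|v|^2).\label{slice}
\end{equation}
Working in the flavor basis, in any unit of mass, put
\begin{equation}
g(s,u;v)=\det(1+Y^2)^q\,f\big(K(v)\diag(s,u,1)K(v)^T\big).
\end{equation}
For a large integer $q$ this is a polynomial in $(s,u,v)$, and the prefactor is positive.

We let $s$ and $u$ have either sign. A minus sign is absorbed by multiplying the corresponding column of $K$ by $i$, which rephases $(x,y,z)$. For $0<s<u<1$, Eq.~(\ref{slice}) gives the following to first order in $v$:
\begin{equation}
\begin{array}{c|c|c|c}
\text{parameters}&\text{rephased entries}&\text{vector vanishing at }v=0&\text{local degree of }g\\\hline
(s,u)&(x,y,z)&N_0=(v_1,v_2,v_3)&d_0\\
(-s,u)&(x,iy,-iz)&N_1=(v_1,-v_2,v_3)&-d_1\\
(s,-u)&(-ix,y,iz)&N_2=(v_1,v_2,-v_3)&-d_2\\
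(-s,-u)&(-ix,iy,z)&N_3=(v_1,-v_2,v_3)&-d_3
\end{array}\label{table}
\end{equation}
In each row the other three $N_j$ are nonzero at $v=0$. Thus $v=0$ is an isolated zero of $g$. The last column follows from (\ref{deg}), with the $d_j$ of the spectrum $(s,u,1)$. The description of $F$ does not depend on the order of the masses, so the zero is isolated whenever
\[
D=su(s^2-u^2)(s^2-1)(u^2-1)\ne0 .
\]

Apply the theorem to ${\cal W}=\{(s,u,\xi):\xi D=1\}$. A polynomial on ${\cal W}$ has the form $p(s,u)/D^k$, and has the same sign as $pD^k$. So for $D\ne0$ the local degree equals $\sum_a\sgn p_a(s,u)$, with finitely many nonzero polynomials $p_a$.

Choose $u>0$ small, and then $s>0$ much smaller. At the four points $(\pm s,\pm u)$ each $p_a$ has the sign of a single monomial. This is the monomial with the lowest power of $s$ and, among those, the lowest power of $u$. The signs of a monomial at the four points add up to $0$ or $\pm4$. Adding the last column of (\ref{table}) we find
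\begin{equation}
d_0-d_1-d_2-d_3\equiv0\pmod4 ,
\end{equation}
which contradicts (\ref{key}). Divisibility arguments of this kind are familiar from the theory of algebraically constructible functions \cite{MP}.

Results 1 and 2 supply the matching upper bounds. Altogether:

\medskip\noindent{\bf Result 3.} {\it For distinct nonzero neutrino masses the smallest complete set of CP-odd invariants has three members. It has exactly four members under any one of the following requirements:

(a) the set contains the Jarlskog invariant, even if the spectrum is fixed;

(b) it is complete for $0\le m_1\le\epsilon$ at fixed nonzero splittings, for some $\epsilon>0$;

(c) it is polynomial and complete for all distinct nonzero masses.

\noindent In particular, the set (\ref{E}) is a smallest one valid for all $M$.}\medskip

The triples of \cite{DKLT,YZ1} all contain the Jarlskog invariant, so by (a) none of them is complete for any spectrum. This does not conflict with their validity at the measured angles, since completeness refers to all $K$. By (c), $\sigma_A$ cannot be replaced by a polynomial. By (b), the hypothesis $m_1>0$ in Result 1 cannot be dropped for any choice of three invariants.

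\section{Four generations}

The criterion of \cite{JSS} concerns a $3\times3$ hermitian matrix $H$ up to rephasing. The same problem for a $4\times4$ matrix arises for oscillations with one sterile neutrino, and for four Dirac families when the other mass matrix is diagonal and nondegenerate. Here CP conservation means that $H$ can be made real by rephasing, and the invariants are continuous functions of $H$. There are three physical phases.

For cyclic $(i,j,k)$ define
\begin{equation}
\tau_0=\im(H_{12}H_{23}H_{31}),\qquad\tau_k=\im(H_{ij}H_{j4}H_{4i}),\qquad q_k=\im(H_{ik}H_{kj}H_{j4}H_{4i}),
\end{equation}
and impose the four conditions
\begin{equation}
\tau_0=0,\qquad\tau_1=\tau_2=\tau_3,\qquad q_1+q_2+q_3=0 .\label{four}
\end{equation}
The first allows us to make the entries $x_k=H_{ij}$ real. Then $\tau_k=x_k\gamma_k$ and $q_k=x_ix_j\gamma_k$, where $\gamma_k=\im(H_{j4}H_{4i})$. The other three conditions are linear in the $\gamma_k$, with determinant
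\begin{equation}
\det\begin{pmatrix}x_1&-x_2&0\\0&x_2&-x_3\\x_2x_3&x_3x_1&x_1x_2\end{pmatrix}=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2 .
\end{equation}
If at most one $x_k$ vanishes, all $\gamma_k$ are zero. The nonzero $H_{i4}$ then have a common phase modulo $\pi$, which the fourth field absorbs. If two vanish, say $x_2=x_3=0$, the only possible closed loop of nonzero entries is $H_{23}H_{34}H_{42}$. It is real because $\tau_1=\tau_2=0$. In both cases $H$ can be made real.

The lower bound holds for every even size $n\ge4$. Let $d=(n-1)(n-2)/2$ be the number of phases, and suppose that $f=(f_1,\dots,f_d)$ is a complete set of CP-odd invariants. Fix the diagonal of $H$, large enough for positivity, and let the off-diagonal entries have modulus one. Modulo rephasing these matrices form a $d$-dimensional torus, which we orient. Conjugation acts on it by inversion. The zeros of $f$ are the $2^d$ classes of real matrices. By Borsuk's theorem the local degree $\mu(p)$ at each such point $p$ is odd.

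Choose an off-diagonal entry $e$, and let $p'$ be obtained from $p$ by reversing its sign. Fix the gauge on a spanning tree of entries which avoids $e$. The torus becomes the product of the phase circle of $e$ with a torus of dimension $d-1$. Take a small ball $\beta$ in the second factor, centered at the common projection of $p$ and $p'$. The degree of $f$ on $S^1\times\partial\beta$ is $\mu(p)+\mu(p')$.

On $S^1\times\partial\beta$ the entries other than $e$ already violate CP. We may therefore shrink $|e|$ to zero without meeting a zero of $f$. At the end the map factors through $\partial\beta$, which has lower dimension, so the degree vanishes. Hence $\mu(p')=-\mu(p)$.

Reversing the $n-1$ off-diagonal entries of one row, one after another, is a rephasing and returns us to $p$. For even $n$ this gives $\mu(p)=-\mu(p)$, which is impossible for an odd number. Thus:

\medskip\noindent{\bf Result 4.} {\it A hermitian $4\times4$ matrix can be made real by rephasing if and only if (\ref{four}) holds, and no three CP-odd invariants characterize this property. For every even $n\ge4$, more conditions are needed than there are phases.}\medskip

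Earlier treatments use six trace conditions for four nondegenerate quark families \cite{GKL,AA}, or all seven loop conditions in the $3+1$ case \cite{Lu}. Unlike the trace conditions, Eq.~(\ref{four}) is written in the basis where the other matrix is diagonal.

In summary, we have found explicit conditions for CP conservation in terms of the mass matrices and shown that their number is minimal. A model with three Majorana neutrinos can be tested with Eq.~(\ref{I}) in any weak basis when the masses are distinct and nonzero, and with Eq.~(\ref{E}) in the flavor basis in all cases.

\end{document}
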